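\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.9cm,top=2.5cm,right=2.9cm,bottom=2.6cm]{geometry}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title{Two firefighters suffice for planar graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A fire starts at a vertex of a graph $G$ with $n\ge 2$ vertices. In every round at most $k$ vertices that are not burning are protected, and then the fire passes to each unprotected neighbour of a burning vertex. The \emph{$k$-surviving rate} $\rho_k(G)$ is the average, over all starting vertices, of the largest fraction of the vertices that can be saved.

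We prove that $\rho_2(G)>\frac1{330}$ for every planar graph $G$. As one firefighter is not enough, this answers a question of Cai and Wang and confirms a conjecture of Esperet, van den Heuvel, Maffray and Sipma. The best previous result needed a third firefighter in the first round. We also show that for all but $\eps n$ starting vertices two firefighters save more than $\eps^2n/150$ vertices. The proof is based on the structure of shortest separating cycles.
\end{abstract}
\keywords{firefighter problem, surviving rate, planar graph}
\subjclass[2020]{05C57, 05C10}

\maketitle

\section{Introduction}\label{sec:intro}

Hartnell's \emph{Firefighter Problem}~\cite{hartnell} is the following process on a graph $G$ with $n\ge2$ vertices. At the start a single vertex $r$ is burning. In each round the firefighters choose at most $k$ vertices that are not burning and protect them for good. After that, every unprotected neighbour of a burning vertex catches fire. A vertex that never burns is \emph{saved}. The survey~\cite{fm} describes the history of the problem and many of its variants.

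We write $sn_k(G,r)$ for the largest number of vertices that can be saved. Its normalised average,
$$\rho_k(G)=\frac1{n^2}\sum_{r\in V(G)}sn_k(G,r),$$
is the \emph{$k$-surviving rate} of Cai and Wang~\cite{cai}. If $k$ firefighters are available in the first round and $l$ in each later one, the corresponding rate is denoted by $\rho_{k,l}(G)$. Pra\l{}at~\cite{pralat} determined how small the average degree has to be to keep $\rho_k$ away from zero for $k\ge2$. For two firefighters the threshold is $\frac{15}4$, well below the average degree of large triangulations.

Cai and Wang~\cite{cai} asked for the least $k$ for which $\rho_k$ has a positive lower bound on the class of planar graphs. The graphs $K_{2,n}$ show that $k\ge2$. Wang, Finbow and Wang~\cite{wfw} proved that $k\le5$. This was lowered to $4$ by Kong, Wang and Zhu~\cite{kwzhu} and by Esperet, van den Heuvel, Maffray and Sipma~\cite{esperet}, who conjectured that the answer is $2$. The closest result is due to Gordinowicz~\cite{gord1}: every planar graph satisfies $\rho_{4,2}(G)>\frac29$ and $\rho_{3,2}(G)>\frac2{21}$. Whether the third firefighter in the first round can be dispensed with was left open there.

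Two firefighters were known to be enough for several subclasses. These include planar graphs without triangles~\cite{esperet}, without cycles of length $4$, $5$ or $6$, respectively~\cite{kwzhang,wkw,wfk}, and with average degree at most $\frac92-\eps$~\cite{gord2}.

Here we prove the conjecture.

\begin{theorem}\label{thm:main}
Let $G$ be a planar graph with $n\ge2$ vertices. Then:
\begin{enumerate}
\item $\rho_2(G)>\frac1{330}$.
\item For every $\eps\in(0,1]$, fewer than $\eps n$ vertices $r$ satisfy $sn_2(G,r)\le\frac{\eps^2}{150}\,n$.
\end{enumerate}
\end{theorem}

Thus the answer to the question of Cai and Wang is $2$. Moreover, by (ii), two firefighters save a linear number of vertices for almost every starting vertex.

\section{The proof}\label{sec:proof}

Theorem~\ref{thm:main} will be deduced from a bound on the number of bad starting vertices of small degree.

\begin{proposition}\label{prop:weak}
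Let $G$ be a plane triangulation with at least four vertices, and let $\kappa\ge2$ and $D\ge3$ be integers. Then at most $(9D-6)\kappa$ vertices $r$ satisfy both $\deg r\le D$ and $sn_2(G,r)\le\kappa$.
\end{proposition}

Call these vertices \emph{weak}. We look at a shortest cycle with many weak vertices on both sides. A weak vertex cannot protect it, and this allows us to reroute the cycle through that vertex without making it longer. In the first step we conclude that no shorter closed walk surrounds many vertices. In the second step we show that, apart from two small discs, all weak vertices lie on shortest cycles around one annulus. In the third step we surround most of them by three closed walks that are too short.

Some of the tools are borrowed. Protecting two shortest paths from the starting vertex is the strategy of Floderus, Lingas and Persson~\cite{flp} and of Gordinowicz~\cite{gord1}, which rests on the fundamental cycles of Lipton and Tarjan~\cite{lt}. Our shortcutting arguments are in the spirit of Thomassen's work on shortest non-contractible cycles~\cite{thomassen}, and Lemma~\ref{lem:meet} is a form of the usual uncrossing of minimum cuts.

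\medskip

Let $G$, $\kappa$ and $D$ be as in Proposition~\ref{prop:weak}. We draw $G$ on the sphere and identify subgraphs with their drawings. The distance in $G$ is denoted by $d$, and the length of a walk $W$ by $|W|$. For a subset $X$ of the sphere, $\cl X$ is its closure, $X^c$ is its complement, and $w(X)$ is the number of weak vertices in $X$. The \emph{sides} of a cycle are the two open discs that it bounds. Since $9D-6>8$, we may assume that there are more than $8\kappa$ weak vertices.

A \emph{region} is a face $O$ of a connected subgraph of $G$. Its \emph{perimeter} $\ell(O)$ is the length of its boundary walk. Suppose that at least three vertices lie outside $O$. Gluing the triangles of $G$ contained in $O$ along the edges contained in $O$ gives a closed disc $\widehat O$. Its interior is $O$, and its boundary is a cycle of length $\ell(O)$ which maps onto the boundary walk of $O$. We say that $O$ is \emph{taut} if any two boundary vertices of $\widehat O$ are joined by a shortest path of $\widehat O$ that runs along the boundary.

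\begin{observation}\label{obs:split}
\leavevmode
\begin{enumerate}
\item Every face of the subgraph traced by a closed walk $W$ has perimeter at most $|W|$.
\item If the boundary walk of a region $O$ repeats a vertex, then there are regions $O_1,O_2\supseteq O$ of smaller perimeter with $O^c=O_1^c\cup O_2^c$.
\item If $O$ is not taut, then there are regions $O_1,O_2\subseteq O$ of smaller perimeter with $\cl O=\cl{O_1}\cup\cl{O_2}$. If $O$ is bounded by a cycle, then so are $O_1$ and $O_2$.
\end{enumerate}
\end{observation}

\begin{proof}
An edge occurs twice on the boundary of a face only if it is a bridge, and $W$ uses each bridge at least twice. This gives (i). For (ii), join two occurrences of the repeated vertex by a curve through $O$. The resulting Jordan curve splits the boundary walk into two closed walks, one on each of its sides. Let $O_1$ and $O_2$ be the faces of these walks that contain $O$. In (iii), some path of $\widehat O$ meets the boundary only in its ends and is shorter than both boundary arcs between them. This path divides $O$ into $O_1$ and $O_2$.
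\end{proof}

The first strategy is simply to protect the boundary of a region that contains the fire.

\begin{lemma}\label{lem:late}
Let $O$ be a region with more than $\kappa$ vertices outside it, and let $r\in O$ be weak. Then, for some $t\ge1$, the set $Z$ of boundary vertices of $\widehat O$ within distance $t$ of $r$ in $\widehat O$ has at least $2t+1$ elements. In particular, $Z$ divides the boundary into arcs of length at most $\ell(O)-2t$.
\end{lemma}

\begin{proof}
Suppose that there is no such $t$. List the boundary vertices of $\widehat O$ by increasing distance from $r$. The $j$th one is at distance at least $\lceil j/2\rceil$, and we protect its image in $G$ in round $\lceil j/2\rceil$. The first vertex outside $O$ to burn would be reached along a path through $O$. Such a path lifts to $\widehat O$, so that vertex has been protected in time. Hence more than $\kappa$ vertices are saved, a contradiction.
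\end{proof}

Whenever this strategy fails, the boundary can be moved past $r$ at no cost.

\begin{lemma}\label{lem:absorb}
Let $F\subseteq O$ be regions such that $F$ is taut and more than $\kappa$ vertices lie outside $O$. Let $r\in O\setminus F$ be weak. Then there is a region $O'$ with $F\subseteq O'\subseteq O\setminus\{r\}$ and $\ell(O')\le\ell(O)$.
\end{lemma}

\begin{proof}
We work in the disc $\widehat O$. Take $t$ and $Z$ from Lemma~\ref{lem:late}, and let $z_1,\dots,z_m$ be the elements of $Z$ in cyclic order. Join $r$ to $z_i$ by a walk $P_i$ of length at most $t$. The inclusion $F\subseteq O$ extends to a map $\widehat F\to\widehat O$, and $F$ is taut. So every part of $P_i$ running through $F$ can be replaced by a walk along the boundary of $F$ that is no longer. We may therefore assume that $P_i$ avoids $F$.

Let $W_i$ be the closed walk that follows $P_i$, then the boundary arc from $z_i$ to $z_{i+1}$, and then $P_{i+1}$ backwards (indices are taken modulo $m$). We have $|W_i|\le 2t+(\ell(O)-2t)=\ell(O)$. The walks $W_i$ add up to the boundary cycle, so one of them has nonzero winding number around $F$. For this $i$, let $O'$ be the component of $\widehat O\setminus W_i$ containing $F$. Boundary points of $\widehat O$ not on $W_i$ have winding number zero, so $O'\subseteq O$. Hence $O'$ is a face of the image of $W_i$ in $G$. This image contains $r$, and $\ell(O')\le\ell(O)$ by Observation~\ref{obs:split}(i).
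\end{proof}

Call a region $O$ \emph{balanced} if $w(\cl O)>2\kappa$ and $w(O^c)>2\kappa$. The only face of a spanning tree is balanced. Let $\lambda$ be the least perimeter of a balanced region.

\begin{lemma}\label{lem:flat}
Let $F$ be a taut balanced region. If a region $O\supseteq F$ has more than $\kappa$ vertices outside it, then $\ell(O)\ge\lambda$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:absorb} repeatedly until we reach a region $O'\supseteq F$ with no weak vertex in $O'\setminus F$. Then $O'$ is balanced, and so $\lambda\le\ell(O')\le\ell(O)$.
\end{proof}

\begin{lemma}\label{lem:ring}
Every balanced region of perimeter $\lambda$ is bounded by a cycle, and both sides of this cycle are taut.
\end{lemma}

\begin{proof}
Let $F$ be such a region. We have $w(\cl F)>4\kappa$ or $w(F^c)>4\kappa$. In the latter case Observation~\ref{obs:split}(ii) and the minimality of $\lambda$ show that $F$ is bounded by a cycle, and we replace $F$ by the other side of this cycle. So we may assume that $w(\cl F)>4\kappa$. By Observation~\ref{obs:split}(iii) and the minimality of $\lambda$, the region $F$ is taut.

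If the boundary walk of $F$ repeated a vertex, one of the regions in Observation~\ref{obs:split}(ii) would have more than $\kappa$ vertices outside it, contrary to Lemma~\ref{lem:flat}. Hence $F$ is bounded by a cycle. Let $B$ be its other side. If $B$ were not taut, Observation~\ref{obs:split}(iii) would give a region $B_1\subseteq B$, bounded by a cycle shorter than $\lambda$, with $w(\cl{B_1})>\kappa$. The other side of that cycle would again contradict Lemma~\ref{lem:flat}.
\end{proof}

A cycle of length $\lambda$ whose sides are balanced will be called a \emph{ring}. By Lemma~\ref{lem:ring}, any two vertices of a ring are joined along the ring by a shortest path of $G$. Consequently, deleting the vertices and edges in one side of a ring does not change the distances between the remaining vertices. The next lemma completes the first step.

\begin{lemma}\label{lem:interval}
Let $F$ be a side of a ring, and let $u,v\notin F$ be vertices with $d(u,v)<\lambda/2$. Then at most $\kappa$ vertices lie on shortest $u$--$v$ paths that avoid $F$.
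\end{lemma}

\begin{proof}
Let $H$ be the union of these paths, and let $O$ be the face of $H$ containing $F$. For $0\le i<d(u,v)$, the vertices of $H$ within distance $i$ of $u$ induce a connected subgraph of $H$, and so do the other vertices. The edges between these two sets thus form a minimal cut, that is, a cycle in the dual of $H$. So they contribute at most $2$ to $\ell(O)$. Every edge of $H$ lies in one of these cuts, hence $\ell(O)\le2d(u,v)<\lambda$. Now apply Lemma~\ref{lem:flat}.
\end{proof}

\medskip

For the second step we examine how a ring is seen from a weak vertex. Let $C$ be a ring with sides $F$ and $B$ and with a fixed orientation, and let $r\in B$ be weak. Let $T\subseteq\cl B$ be a tree formed by shortest paths $P_c$ from $r$ to all vertices $c$ of $C$. For an arc $J$ of $C$ from $p$ to $q$, let $W_J$ be the closed walk that follows $P_p$, then $J$, and then $P_q$ backwards.

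If $e$ is an edge of $C$ not in $T$, the \emph{cell} of $e$ is that side of the unique cycle in $T+e$ which is contained in $B$. All edges of $T\cup C$ outside $T$ are incident with $F$, so the spanning tree of the dual of $T\cup C$ formed by these edges is a star. Hence each cell contains exactly one face of $T\cup C$, the cells are disjoint, and their closures cover $\cl B$. Adding the boundaries of cells modulo $2$, we obtain:
\begin{itemize}
\item[$(*)$] a face of $G$ lies in the cell of an edge of $J$ if and only if a curve from $F$ to this face crosses $W_J$ an odd number of times.
\end{itemize}
Take $t$ and $Z$ from Lemma~\ref{lem:late} applied to $B$. If $e=cc'$ lies on an arc $J$ between consecutive vertices of $Z$, then the cell $Y$ of $e$ satisfies
\begin{equation}\label{eq:cell}
\ell(Y)\le d(r,c)+d(r,c')+1\le 2t+|J|\le\lambda .
\end{equation}
The first inequality is strict unless $r$ lies on the boundary of $Y$.

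The second strategy protects groups of consecutive cells. It is the only part of the proof of Proposition~\ref{prop:weak} that uses the bound on $\deg r$.

\begin{lemma}\label{lem:fan}
For some $b\le D/2$, the cells can be divided into $b$ \emph{exceptional} cells and at most $D-b$ groups so that the following holds. The closure of each exceptional cell contains $r$, and the closed cells of any one group contain in total at most $\kappa$ vertices other than $r$.
\end{lemma}

\begin{proof}
Let $u_1,\dots,u_s$ be the neighbours of $r$ in $T$. First suppose that $s\ge2$. By planarity, the vertices $c$ for which $P_c$ starts with $ru_i$ are the vertices of an arc $A_i$ of $C$. Let $e_i$ be the edge of $C$ following $A_i$. Then $e_i\notin T$, and $r$ lies on the boundary of its cell. On the other hand, $r$ is not in the closed cell of an edge of $A_i$, because $T$ joins $r$ to another arc by a path that avoids the boundary of that cell. If $s=1$, then $r$ lies in the interior of a cell. In this case let $e_1$ be the edge of that cell and let $A_1=C-e_1$.

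Declare the cell of $e_i$ exceptional if it contains an edge of $G-E(T)$ incident with $r$. This is always the case when $s=1$. The number $b$ of exceptional cells satisfies $b\le s$ and $s+b\le\deg r\le D$. Let $J=A_i$ if the cell of $e_i$ is exceptional, and $J=A_i+e_i$ otherwise. The cells of the edges of $J$ form the $i$th group.

Let $p$ and $q$ be the ends of $J$, write $W_J=x_0x_1\dots x_m$ with $x_0=x_m=r$, and let $X$ be the union of $W_J$ and the closed cells of the group. The only edges at $r$ contained in $X$ are the first edges of $P_p$ and $P_q$. Start the fire at $r$, and protect $x_j$ and $x_{m-j}$ in round $j$, for $1\le j\le m/2$. As $r$ is weak, it suffices to show that all vertices of $X\setminus\{r\}$ are saved.

Otherwise, let $v$ be the first of them to burn. It burns in round $|R|$, where $R$ is an $r$--$v$ path with no inner vertex in $X$. A vertex of $P_p\cup P_q$ other than $r$ is protected no later than the round given by its distance from $r$, so $v\notin P_p\cup P_q$. It follows that the last edge of $R$ is not contained in $X$. By $(*)$, every vertex of $X\setminus W_J$ is an interior point of $X$. Hence $v$ is an inner vertex of $J$, visited by $W_J$ just once. By $(*)$ again, all faces at $v$ that lie in $B$ belong to $X$. So the last edge of $R$ lies in $F$, and $R$ meets $C$ earlier, in a vertex $c\notin J$.

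Since $C$ is a ring, some shortest $c$--$v$ path runs along $C$. It enters $J$ at one of its ends, say $p$. If $h$ is the length of the part of $J$ from $p$ to $v$, then
$$|R|\ge d(r,c)+d(c,p)+h\ge d(r,p)+h .$$
But $v=x_j$ for $j=d(r,p)+h$, so $v$ was protected in time, a contradiction.
\end{proof}

Choose a ring, and within each of its two sides choose an inclusion-minimal side of a ring. This gives disjoint open discs $F_0$ and $F_1$.

\begin{lemma}\label{lem:caps}
We have $w(F_i)\le\frac32D\kappa$ for $i=0,1$.
\end{lemma}

\begin{proof}
We may assume that $F_i$ contains a weak vertex $r$. Use the above construction with $B=F_i$. If a cell $Y$ had $w(\cl Y)>2\kappa$, it would be balanced. By~\eqref{eq:cell} it would then be a side of a ring through $r$, contradicting the minimality of $F_i$. So $w(\cl Y)\le2\kappa$ for every cell. Lemma~\ref{lem:fan} now gives $w(F_i)\le(D-b)\kappa+2b\kappa$ if $b\ge1$, and $w(F_i)\le D\kappa+1$ if $b=0$. Both bounds are at most $\frac32D\kappa$.
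\end{proof}

Let $N$ be the subgraph formed by the vertices and edges outside $F_0\cup F_1$. It is connected, and distances in $N$ are the same as in $G$. Our aim is to prove that
\begin{equation}\label{eq:goal}
w(N)\le(6D-6)\kappa ,
\end{equation}
which together with Lemma~\ref{lem:caps} gives Proposition~\ref{prop:weak}.

We first introduce an angular coordinate on $N$. Fix a curve from $F_0$ to $F_1$ that avoids the vertices and crosses the edges transversally, finitely many times. For a directed edge, let $\omega$ be the number of times the curve crosses it from right to left, minus the number of crossings from left to right. Extend $\omega$ additively to walks. A directed cycle of $N$ has $\omega=\pm1$ if it separates $F_0$ from $F_1$, and $\omega=0$ otherwise. In the former case its sides are balanced. Decomposing closed walks into cycles, we get
\begin{equation}\label{eq:wind}
|W|\ge\lambda\,|\omega(W)|\qquad\text{for every closed walk $W$ in $N$.}
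\end{equation}
Thus we may fix a vertex $o$ of $N$ and define $\pi(v)$ as the minimum of $|Q|-\lambda\omega(Q)$ over all walks $Q$ in $N$ from $o$ to $v$. For a directed edge $uv$ of $N$ put
$$\varphi(uv)=\lambda\,\omega(uv)+\pi(v)-\pi(u),$$
and extend $\varphi$ additively to walks. The definition of $\pi$ gives $\varphi(uv)\le1$. Also $\varphi(vu)=-\varphi(uv)$, so $\varphi(uv)\in\{-1,0,1\}$. For closed walks we have $\varphi(W)=\lambda\,\omega(W)$.

A walk is \emph{forward} if $\varphi=1$ on each of its edges. Along a forward walk, $\pi$ increases by $1$ modulo $\lambda$ at every step. A closed walk of length $\lambda$ with $\omega=1$ is forward, and is therefore a cycle. We call such a directed cycle a \emph{belt}. Every belt is a ring, with $F_1$ on its left. A vertex or a face is \emph{above} the belt if it lies in the side containing $F_1$, and \emph{below} the belt if it lies in the side containing $F_0$. Vertices of the belt are neither.

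\begin{lemma}\label{lem:meet}
For any nonempty family of belts there is a belt, made of edges of the given belts, such that a face of $G$ is above it if and only if that face is above all the given belts.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the set of faces above all the given belts. Take the edges that have a face of $\Sigma$ on exactly one side, and direct them so that this face is on the left. Each of them is an edge of one of the belts, with the same direction, so it is forward. These edges split into directed cycles. The sum of $\omega$ over them is $1$, because our curve starts outside $\Sigma$ and ends in $\Sigma$. Hence their number is $\lambda$. The length of a forward cycle is divisible by $\lambda$, so they form a single belt.
\end{proof}

Next we assign to every weak vertex $r$ of $N$ a belt $\Gamma_r$ through $r$. Let $C_0$ be the boundary of $F_0$, directed so that it is a belt. If $r\in C_0$, put $\Gamma_r=C_0$. Otherwise form the cells of $r$ with $C=C_0$ and $F=F_0$, choosing $T\subseteq N$. The disc $F_1$ lies in a single cell. Let $J$ be the arc between consecutive vertices of $Z$ that contains the edge of this cell. By $(*)$, $\omega(W_J)$ is odd, so~\eqref{eq:wind} yields
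$$\lambda\le|W_J|\le2t+|J|\le\lambda .$$
Hence $W_J$ or its reverse is a belt, and we take it as $\Gamma_r$. By $(*)$, the faces above $\Gamma_r$ are those in the cells of the edges of $J$. Moreover $|J|=\lambda-2t$, so the complementary arc has $2t+1$ vertices, and all of them must belong to $Z$. Consequently,
\begin{equation}\label{eq:base}
\ell(Y)\le2t+1\le\lambda\qquad\text{for the cell $Y$ of any edge outside $J$.}
\end{equation}

We shall show that few weak vertices are below $\Gamma_r$. The next lemma takes care of the case of equality in~\eqref{eq:base}.

\begin{lemma}\label{lem:odd}
Suppose that $\lambda=2t+1$, and let $Y$ be a side of a ring that is disjoint from $F_0\cup F_1$. Then $w(\cl Y)\le3\kappa$.
\end{lemma}

\begin{proof}
Let $R$ be the ring bounding $Y$. Every closed walk in $\cl Y$ has $\omega=0$, and hence $\varphi=0$. Let $Q$ be a forward path in $\cl Y$ between two vertices of $R$, and let $Q'$ be the shorter arc of $R$ with the same initial and final vertex. As $Q'$ is a shortest path, we have $|Q'|\le|Q|=\varphi(Q)=\varphi(Q')\le|Q'|$. So $Q'$ is forward and $|Q|=|Q'|\le t$.

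Cut $R$ into pieces, each of which is a maximal forward subpath (in either direction) or a single edge with $\varphi=0$. By the above, every piece has length at most $t$. Going round $R$, let $R_1$ be the longest initial union of pieces of total length at most $t$, let $R_2$ be the next piece, and let $R_3$ be the rest. Since $|R_1|+|R_2|\ge t+1$, all three arcs have length at most $t$. In particular they are shortest paths.

Let $x\in Y$ be weak. The belt $\Gamma_x$ is not contained in $\cl Y$, so $x$ lies on a forward path $Q$ in $\cl Y$ between two vertices of $R$. The corresponding arc $Q'$ is forward, so it is contained in some $R_i$. Replacing $Q'$ by $Q$ gives a shortest path through $x$ between the ends of $R_i$. The vertices of $R$ lie on the arcs $R_i$ themselves. It remains to apply Lemma~\ref{lem:interval} three times, with $F=F_0$.
\end{proof}

\begin{lemma}\label{lem:below}
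For every weak vertex $r$ of $N$, at most $(2D-3)\kappa$ weak vertices of $N$ are below $\Gamma_r$.
\end{lemma}

\begin{proof}
If $r\in C_0$, there are none. Otherwise every vertex of $N$ below $\Gamma_r$ is different from $r$ and lies in the closed cell of an edge outside $J$. Apply Lemma~\ref{lem:fan}. The cell containing $F_1$ has more than $2\kappa$ vertices in its closure, so it is exceptional. Hence at most $b-1$ exceptional cells belong to edges outside $J$.

Each such cell $Y$ has $w(\cl Y)\le3\kappa$. Indeed, if $w(\cl Y)>2\kappa$, then $Y$ is balanced. By~\eqref{eq:base} it is then a side of a ring and $\lambda=2t+1$, so Lemma~\ref{lem:odd} applies. In total we get at most $(D-b)\kappa+3(b-1)\kappa\le(2D-3)\kappa$ weak vertices.
\end{proof}

We are ready for the third step.

\begin{proof}[Proof of Proposition~\ref{prop:weak}]
We have to verify~\eqref{eq:goal}, and we may assume that $N$ contains a weak vertex. First let $\lambda=4$. Then $t=1$ in Lemma~\ref{lem:late}, so every weak vertex of $N\setminus C_0$ has at least three neighbours on $C_0$. Two of them cannot be adjacent to the same three vertices of $C_0$, as together with a point of $F_0$ this would give a plane drawing of $K_{3,3}$. So $w(N)\le4+4$, which is enough.

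Now let $\lambda\ne4$. Let $\Gamma$ be the belt obtained from Lemma~\ref{lem:meet} for the family of all the belts $\Gamma_r$. No vertex of $\Gamma$ is below any $\Gamma_r$. Since $\lceil\lambda/3\rceil<\lambda/2$, we can choose vertices $v_1,v_2,v_3$, in this order along $\Gamma$, which divide it into three arcs shorter than $\lambda/2$. For each $i$ choose a weak vertex $r_i$ of $N$ with $v_i\in\Gamma_{r_i}$. By Lemma~\ref{lem:below}, at most $3(2D-3)\kappa$ weak vertices of $N$ are below one of the belts $\Gamma_{r_i}$. Let $x$ be any other weak vertex of $N$.

For each $i$, some belt contains both $x$ and $v_i$. This is clear if $x\in\Gamma_{r_i}$ or $v_i\in\Gamma_x$. Otherwise $x$ is above $\Gamma_{r_i}$ and $v_i$ is above $\Gamma_x$. Then each of $x$ and $v_i$ is incident both with a face that is above these two belts and with a face that is not. So both vertices lie on the belt given by Lemma~\ref{lem:meet} for the pair $\Gamma_{r_i},\Gamma_x$.

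All residues of $\pi$ modulo $\lambda$ occur on $\Gamma$. Hence for some $i$ we have $\pi(x)\equiv\pi(v_i)+j\pmod\lambda$ with $0\le j\le h$, where $h$ is the length of the arc of $\Gamma$ from $v_i$ to $v_{i+1}$ (and $v_4=v_1$). A belt through $v_i$ and $x$ contains a path of length $j$ from $v_i$ to $x$. A belt through $x$ and $v_{i+1}$ contains a path of length $h-j$ from $x$ to $v_{i+1}$. As $\Gamma$ is a ring, $d(v_i,v_{i+1})=h<\lambda/2$. Thus $x$ lies on a shortest $v_i$--$v_{i+1}$ path that avoids $F_0$. By Lemma~\ref{lem:interval} there are at most $\kappa$ such vertices for each $i$. Altogether
$$w(N)\le3(2D-3)\kappa+3\kappa=(6D-6)\kappa .\qedhere$$
\end{proof}

It remains to do the averaging. To obtain a slightly better constant we use the following case of a lemma of Gordinowicz~\cite[Lemma~2.2]{gord1}: if $r$ is a vertex of degree $3$ in a plane triangulation $G$ with $n\ge18$ vertices, then $sn_2(G,r)>n/3-1$.

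\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $n\le3$ all vertices but one can be saved, so let $n\ge4$. Adding edges cannot increase $sn_2(G,r)$, so we may assume that $G$ is a triangulation. Then all degrees are at least $3$, their sum is less than $6n$, and $sn_2(G,r)\ge2$ for every $r$.

(i) The bound is trivial for $n<18$, so let $n\ge18$. Suppose that $y$ vertices have degree $3$ and $m$ vertices have degree between $4$ and $10$. From $3y+4m+11(n-y-m)<6n$ we get $7m>5n-8y$, and therefore $49m^2\ge25n^2-80ny$. Let $s_1\le\dots\le s_m$ be the values of $sn_2(G,\cdot)$ at these $m$ vertices. Proposition~\ref{prop:weak} with $D=10$ and $\kappa=s_j$ gives $j\le84s_j$. Each vertex of degree $3$ contributes more than $n/3-1\ge n/4$. Hence
$$n^2\rho_2(G)\ge\frac{m^2}{168}+\frac{yn}4\ge\frac{25n^2-80ny}{8232}+\frac{yn}4\ge\frac{25n^2}{8232}>\frac{n^2}{330}.$$

(ii) Put $D=\lceil6/\eps\rceil+2$ and $\kappa=\lfloor\eps^2n/150\rfloor$. If $\kappa<2$, there is nothing to prove. Otherwise, since $9D-6\le75/\eps$, Proposition~\ref{prop:weak} shows that at most $\eps n/2$ vertices $r$ of degree at most $D$ have $sn_2(G,r)\le\kappa$. The number of vertices of larger degree is less than $3n/(D-2)\le\eps n/2$.
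\end{proof}

\section{Remarks}\label{sec:remarks}

The second firefighter is needed from the very beginning, however many are available later: in $K_{2,n}$, with one firefighter in the first round and $l\ge1$ in each later round, at most $l+1$ vertices can be saved. On the other hand, we have no reason to believe that the constant $\frac1{330}$ is close to optimal. It is smaller than the constants $\frac2{21}$ and $\frac29$ obtained in~\cite{gord1} with extra firefighters in the first round, so those two numerical bounds do not follow from Theorem~\ref{thm:main}.

Floderus, Lingas and Persson~\cite{flp} stated a bound amounting to $sn_2(G,r)\ge n/(3\deg r)$ for every vertex $r$ of a planar graph, but an error in its proof was pointed out in~\cite{gord1}. We do not use this statement, and our argument does not recover it, since Proposition~\ref{prop:weak} allows exceptional vertices. Theorem~\ref{thm:main} does answer the question from~\cite{gord2} whether, for each fixed $k\ge3$, the $2$-surviving rate is bounded away from zero on planar graphs without $k$-cycles.

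We leave two questions open. Is the number of vertices $r$ with $sn_2(G,r)\le\kappa$ always $O(\kappa)$, with no restriction on their degrees? This would replace $\eps^2$ by $\eps$ in Theorem~\ref{thm:main}(ii). And do two firefighters suffice for graphs on the torus, or on any fixed surface? Our proof relies throughout on the fact that every cycle separates the sphere.

\end{document}
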